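# The Finite-Size Law for Resonant Fermions in a Periodic Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how the energy of the unitary Fermi gas in a periodic box approaches the thermodynamic limit, without assuming a density functional. The correction has two parts: 1) a phonon series, which we carry beyond the known Casimir term to a two-loop logarithm whose coefficient is a pure number, and 2) shell oscillations, whose amplitude, phase and decay are fixed by one complex pole of the fermion propagator. Gapped local functionals miss the first part entirely. A single twisted box of $N$ particles then determines the Bertsch parameter $\xi$ with a finite-size error $O(N^{-8/3})$, given the phonon curvature. The local-functional extrapolation has error of order $N^{-4/3}$. These are effective-field-theory results. They improve the extrapolation behind the published bounds on $\xi$, but do not lower the bounds themselves.

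---

Two species of fermions with a resonant contact interaction have no scale other than their density $n=k_F^3/3\pi^2$. Their ground-state energy density is therefore a universal multiple $\xi$ of the free value $\mathcal E_{FG}=k_F^5/10\pi^2m$, where $\hbar=1$. Simulations measure this ratio in small periodic boxes, so each value of $\xi$ also rests on a theory of the finite-size error. Forbes, Gandolfi and Gezerlis [1] modelled that error with a three-parameter superfluid local density approximation (SLDA). Combining it with fixed-node energies, they obtained $\xi\le0.383(1)$.

In this Letter we replace the fitted model by an asymptotic law. Take an even number $N$ of fermions, half of each species, in a cube of side $L$ and volume $V$. Let $x=k_FL=(3\pi^2N)^{1/3}$. Give the two species opposite boundary twists $\pm\boldsymbol\theta$, so that the ordinary periodic box is $\boldsymbol\theta=0$, and expand

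$$
\xi_N(\boldsymbol\theta)\equiv\frac{E}{V\mathcal E_{FG}}=\sum_{\mathbf n\in\mathbb Z^3}\xi_N^{(\mathbf n)}e^{i\mathbf n\cdot\boldsymbol\theta}. \tag{1}
$$

We show that the twist-independent part is

$$
\xi_N^{(0)}=\xi-\frac{5Z_4\sqrt{\xi/3}}{x^4}+\frac{15Z_6\,\gamma\sqrt{3/\xi}}{2x^6}+\frac{40Z_8\ln x}{x^8}+O(x^{-8}), \tag{2}
$$

and that the shell terms with $0<|\mathbf n|<2$ are

$$
\xi_N^{(\mathbf n)}=\frac{10\pi}{y^{5/2}}\,\mathrm{Im}\!\left\{\frac{z\,e^{izy}}{\sqrt{-2\pi i w}}\,\bigl[1+O(1/y)\bigr]\right\},\qquad y=|\mathbf n|x. \tag{3}
$$

Here $Z_s=\sum_{\mathbf n\ne0}|\mathbf n|^{-s}$, with $Z_4=16.5323$, $Z_6=8.4019$ and $Z_8=6.9458$ [2]. The constant $\gamma$ is the curvature of the phonon branch. The complex constants $z$ and $w$ describe a pole of the bulk fermion propagator. All three can be measured without fitting box energies.

The bound of Ref. [1] was later revised to $0.3897(4)$, after a time-step bias was removed [3]. Unbiased simulations give $0.372(5)$ [4], $0.369(2)$ [5] and $0.3776(4)$ [6], and experiment gives $0.376(4)$ [7]. An SLDA fit to unbiased data gives $0.3742(5)$ [3]. Goto has proved that the thermodynamic limit exists for Dirichlet boxes [8]. **We do not improve these numbers, and we report no simulation.** Our advance concerns the finite-size correction, which for 66 particles is larger than the smallest errors now quoted.

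The $x^{-4}$ term of Eq. (2) is not new. It is the phonon Casimir energy, obtained for Schrödinger-invariant systems on a torus by Favrod, Orlando and Reffert [9]. Related calculations treat harmonic traps [10] and the dilute Bose gas [11]. Zero-point corrections of collective modes are also standard in electronic Monte Carlo work [12]. To our knowledge, the next two terms of Eq. (2) and the shell law (3) are new for the interacting Fermi gas. We use the effective theory of Son and Wingate [13] and adapt Lüscher's analysis of particles winding around a box [14].

The derivation is perturbative in $1/x$ and has the usual status of an effective-theory calculation. It is not a mathematical proof from the microscopic Hamiltonian. It assumes the accepted picture of the unitary gas:

1. The ground state is a homogeneous superfluid whose only gapless mode is the phonon.
2. For Eq. (3), the slowest-decaying excitation that carries spin is the single fermionic quasiparticle.

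We start with the phonons. In terms of the density $\hat n=n+\delta n$ and the superfluid velocity $\mathbf v=\nabla\varphi/m$, the leading Hamiltonian is

$$
H=\int d^3r\left[\tfrac12 m\hat n\,\mathbf v^2+e(\hat n)\right],\qquad e(n)=\xi\mathcal E_{FG}\propto n^{5/3}. \tag{4}
$$

It follows that

$$
c=\frac{k_F}{m}\sqrt{\xi/3},\qquad e''=\frac{mc^2}{n},\qquad e'''=-\frac{e''}{3n},
$$

where $c$ is the sound speed. Parity and time reversal force further derivatives to enter in pairs, and each pair costs $x^{-2}$. A phonon of wave number $1/L$ has $(\delta n/n)^2\sim1/mncL^4$, so each loop costs $x^{-4}$.

Through order $x^{-8}\ln x$ we therefore need three ingredients: one loop with the leading dispersion, one loop with its first correction, and the logarithm of the two-loop term. No odd power of $1/x$ occurs. The phonon carries no spin, so all of these terms are independent of $\boldsymbol\theta$.

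At fixed $N$ the uniform part of $\delta n$ vanishes, and the classical energy is exactly $Ve(n)$. The one-loop energy is $\frac12\sum_{\mathbf k}\omega_k$, with

$$
\omega_k=ck\left[1+\frac\gamma8\Bigl(\frac{k}{mc}\Bigr)^2+\cdots\right]. \tag{5}
$$

Since $\omega_0=0$, the sum may include $\mathbf k=0$. Poisson summation gives

$$
\sum_{\mathbf k}f(k)=V\sum_{\mathbf n}\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf nL}f(k),
$$

and the $\mathbf n=0$ term belongs to the bulk. At distance $R>0$, the Fourier transforms of $k$, $k^3$ and $k^5$ are $-1/\pi^2R^4$, $12/\pi^2R^6$ and $-360/\pi^2R^8$. Even powers of $k$ give zero. The finite-size parts of $\sum_{\mathbf k}k^p$ are thus

$$
S_1=-\frac{Z_4}{\pi^2L},\qquad S_3=\frac{12Z_6}{\pi^2L^3},\qquad S_5=-\frac{360Z_8}{\pi^2L^5}. \tag{6}
$$

The one-loop shift is $cS_1/2+\gamma S_3/16m^2c$. Dividing by $V\mathcal E_{FG}$ gives the $x^{-4}$ and $x^{-6}$ terms of Eq. (2).

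At two loops, the quartic vertex contributes $\frac18Ve''''\langle\delta n^2\rangle^2$, with $\langle\delta n^2\rangle=(n/2mcV)\sum_{\mathbf k}k$. Its renormalized finite-size part is proportional to $S_1^2/V\propto L^{-5}$ and has no logarithm.

The cubic vertex is $\frac12m\,\delta n\,\mathbf v^2+\frac16e'''\delta n^3$. A phonon of momentum $\mathbf k$ has amplitude $\delta n/n=\sqrt{k/2mncV}$ and velocity $c\hat{\mathbf k}\,\delta n/n$. The matrix element for creating three phonons with $\mathbf k+\mathbf q+\mathbf p=0$ is therefore

$$
M=\sqrt{\frac{c\,kqp}{8mnV}}\,\Bigl(C-\frac13\Bigr),\qquad C=\hat{\mathbf k}\cdot\hat{\mathbf q}+\hat{\mathbf q}\cdot\hat{\mathbf p}+\hat{\mathbf p}\cdot\hat{\mathbf k}.
$$

Second-order perturbation theory gives

$$
E_2=-\frac1{48mnV}\sum_{\mathbf k+\mathbf q+\mathbf p=0}\frac{kqp\,(C-\frac13)^2}{k+q+p}. \tag{7}
$$

Poisson summation assigns a winding vector to each of the three lines, up to a common shift. If all three windings are equal, the term is a bulk energy.

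If all three differ, the term is an integral over Euclidean space-time of three correlators. Each falls as the inverse fourth power of distance, and their singularities lie at three different points. There is then no ultraviolet logarithm, and the term scales as $L^{-5}$. The sum over windings converges, since a term falls as $|\mathbf n|^{-4}|\mathbf n'|^{-4}$, where $\mathbf n,\mathbf n'$ are the two shortest relative windings.

A logarithm can thus arise only when exactly two windings agree. There are three ways to choose the remaining line. Together they give the finite-size part of $\frac12\sum_{\mathbf k}\delta\omega_k$, where

$$
\delta\omega_k=-\frac1{8mn}\int\frac{d^3q}{(2\pi)^3}\,\frac{kqp\,(C-\frac13)^2}{k+q+p}.
$$

Put $\sigma=q+p$ and $d=q-p$. Then $d^3q=\pi(qp/k)\,d\sigma\,dd$ and $qp=(\sigma^2-d^2)/4$. The law of cosines gives

$$
C=-1-\frac{(\sigma-k)(k^2-d^2)}{2kqp}.
$$

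With a cutoff $\Lambda$ on $\sigma$, we obtain

$$
\delta\omega_k=-\frac1{64\pi^2mn}\int_{-k}^{k}\!dd\int_k^\Lambda\!d\sigma\,\frac{Y^2}{\sigma+k},\qquad
Y=\frac{\sigma^2-d^2}{3}+\frac{(\sigma-k)(k^2-d^2)}{2k}. \tag{8}
$$

Divide the polynomial $Y^2$ by $\sigma+k$. The quotient integrates to terms $\Lambda^jk^{5-j}$. Odd powers of $k$ renormalize $c$, $\gamma$ and the $k^5$ coefficient of Eq. (5), and even powers have no finite-size part.

The remainder is $Y^2|_{\sigma=-k}=\frac49(k^2-d^2)^2$, whose integral over $d$ is $\frac{64}{135}k^5$. The $k^5$ counterterm replaces $\Lambda$ by a multiple of $k_F$, leaving

$$
\delta\omega_k=-\frac{k^5}{135\pi^2mn}\,\ln\frac{k_F}{k}+\text{const}\times k^5. \tag{9}
$$

There is an independent check. The dispersion relation requires the coefficient of the logarithm to be $-\Gamma_k/\pi$, where $\Gamma_k$ is the golden-rule rate for collinear phonon splitting [15]. That rate is $(1+u)^2k^5/240\pi mn$, with $u=d\ln c/d\ln n=1/3$, which equals $k^5/135\pi mn$ as required. Equation (9) does not depend on whether the curvature of the branch actually permits this decay.

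Under the Fourier transform, $\ln(k_F/k)$ becomes $\ln(k_FR)$ plus a constant. The logarithmic energy shift is therefore

$$
-\frac{S_5\ln x}{270\pi^2mn}=\frac{4Z_8\ln x}{3\pi^4mnL^5}.
$$

Dividing by $V\mathcal E_{FG}$ gives $40Z_8\ln x/x^8$, in which $\xi$ does not appear. This completes the derivation of Eq. (2). In terms of the particle number,

$$
\xi_N^{(0)}=\xi-0.5210\,\frac{\sqrt\xi}{N^{4/3}}+0.1245\,\frac{\gamma}{\sqrt\xi\,N^2}+0.01104\,\frac{\ln N}{N^{8/3}}+O(N^{-8/3}). \tag{10}
$$

Table 1 lists the three terms. Calculation and experiment disagree on the sign of $\gamma$, but both give $|\gamma|\approx0.1$ [16].

| $N$ | $x$ | Casimir | curvature | two-loop logarithm |
|---|---|---|---|---|
| 14 | 7.46 | $-9.4\times10^{-3}$ | $1.0\times10^{-3}\,\gamma$ | $5.8\times10^{-5}$ |
| 38 | 10.40 | $-2.5\times10^{-3}$ | $1.4\times10^{-4}\,\gamma$ | $4.8\times10^{-6}$ |
| 66 | 12.50 | $-1.2\times10^{-3}$ | $4.7\times10^{-5}\,\gamma$ | $1.2\times10^{-6}$ |
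| 130 | 15.67 | $-4.8\times10^{-4}$ | $1.2\times10^{-5}\,\gamma$ | $2.1\times10^{-7}$ |

**Table 1.** The three corrections in Eq. (2) for $\xi=0.37$. The undetermined $O(x^{-8})$ term may be comparable to the last column or larger.

We turn to the shell terms. The twist couples only to spin, so a factor $e^{i\mathbf n\cdot\boldsymbol\theta}$ requires spin to wind around the box. By assumption 2, the leading process has one quasiparticle line of length $R=|\mathbf n|L$. Two separately winding lines have total length at least $2L$, and are exponentially smaller when $|\mathbf n|<2$.

Remove the superfluid phase from the Nambu field $(\psi_\uparrow,\psi_\downarrow^\dagger)$, both of whose components carry twist $\boldsymbol\theta$. The resulting field couples only to derivatives of $\varphi$. Let $G$ be its exact bulk propagator, which contains every interaction that does not feel the box.

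Phonon exchanges that do feel the box span a distance of order $L$. They involve a correlator of size $L^{-4}$, integrated twice along the line, and give a relative correction $O(x^{-2})$. Up to this correction, the winding line contributes the corresponding Poisson term of $-\mathrm{Tr}\ln G^{-1}$:

$$
\frac{E^{(\mathbf n)}}V=-\int\frac{d\omega}{2\pi}\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf nL}\,\ln D(k,\omega),\qquad D=-\det G^{-1}(k,i\omega). \tag{11}
$$

To first order, this shift of the grand potential at fixed chemical potential equals the shift of the energy at fixed $N$.

The function $D$ is real for real arguments and even in both $k$ and $\omega$. Its nearest zeros in the upper half plane are therefore a pair, $k(\omega)$ and $-\overline{k(\omega)}$. Integrating the Yukawa transform with respect to its squared mass gives

$$
\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf R}\ln(k^2-k_j^2)=-\frac{(1-ik_jR)\,e^{ik_jR}}{2\pi R^3}.
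$$

Adding the two zeros, we find

$$
\frac{E^{(\mathbf n)}}V=\frac1{\pi R^3}\,\mathrm{Re}\int\frac{d\omega}{2\pi}\,\bigl[1-ik(\omega)R\bigr]\,e^{ik(\omega)R}. \tag{12}
$$

The residue of the pole has dropped out, which is why the amplitude is universal. The quasiparticle-plus-phonon continuum decays no more slowly than the pole, and enters only through the power corrections already counted.

The decay is slowest at $\omega=0$. Define $z$ and $w$ by

$$
k(\omega)=k_*+\tfrac12k''\omega^2+\cdots,\qquad k_*=zk_F,\qquad k''=\frac{m^2w}{k_F^3}. \tag{13}
$$

The Gaussian frequency integral in Eq. (12) equals $(-2\pi ik''R)^{-1/2}$. Dividing by $\mathcal E_{FG}$ gives Eq. (3).

The same pole controls the bulk imaginary-time Green function, which at large $r$ behaves as

$$
G(r,\tau)\sim r^{-3/2}\,\mathrm{Re}\bigl[A\,e^{ik_*r-i\tau^2/2k''r}\bigr].
$$

A measurement of $G$ thus predicts the shell oscillations with no free parameter, since the amplitude $A$ is not needed.

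We can now identify what the SLDA captures. With inverse effective mass $\alpha$, gap $\Delta=\eta E_F$ and shifted chemical potential $\tilde\mu$, it has

$$
D=\omega^2+\Bigl(\frac{\alpha k^2}{2m}-\tilde\mu\Bigr)^2+\Delta^2.
$$

Hence $z^2=(\tilde\mu+i\Delta)/\alpha E_F$ and $w=2i/\alpha\eta z$. The six nearest images in an untwisted box then contribute

$$
30\sqrt{\pi\alpha\eta}\;x^{-5/2}\,\mathrm{Im}\bigl[z^{3/2}e^{izx}\bigr]. \tag{14}
$$

The SLDA therefore has the correct form of shell term, with a model for $z$ and $w$.

It has no counterpart of the corrections in Eq. (2). In any functional of finitely many local densities, the homogeneous solution depends on the box only through finitely many sums over quasiparticle momenta. If the gap is nonzero, the summands are analytic in a strip about the real axis, so each sum differs from its integral by an exponentially small amount. By the implicit function theorem, the same holds for the energy of a nondegenerate solution. This also covers the generalized functionals of Ref. [1]. At large $N$, their error is the whole Casimir term.

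The omission matters at present precision. The fit giving $0.3742(5)$ [3] includes boxes with $N=38$, $48$ and $66$. There the missing term is $-0.0025$, $-0.0018$ and $-0.0012$, which is two to five times the quoted error. We have not repeated that fit.

The shell term may be larger still. As a model estimate only, take $\alpha=1.09$ and $\eta=0.50$, as quoted in Ref. [1], and place the dispersion minimum at $0.9k_F$. Then $z\approx0.93+0.25i$, and Eq. (14) has an envelope of about $0.003$ at $N=66$.

Both errors can be removed in one calculation. Special twists are a known way to reduce shell effects [17], and Eq. (1) shows exactly what they remove here. Reflection symmetry makes $\xi_N$ even in each component of $\boldsymbol\theta$. At $\boldsymbol\theta_B=\frac\pi2(1,1,1)$, all harmonics with an odd component of $\mathbf n$ therefore cancel, including every term in Eq. (3). Opposite twists keep the two auxiliary-field determinants complex conjugate, so they introduce no sign problem.

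Inverting Eq. (10) gives

$$
\xi=\xi_N(\boldsymbol\theta_B)+0.5210\,\frac{\sqrt\xi}{N^{4/3}}-0.1245\,\frac{\gamma}{\sqrt\xi\,N^2}-0.01104\,\frac{\ln N}{N^{8/3}}+O(N^{-8/3}). \tag{15}
$$

The remaining exponential terms have zero or at least double net winding. If no spin-zero or spin-one bound state decays more slowly than two quasiparticles, they are of order $e^{-2x\,\mathrm{Im}\,z}$, up to powers of $x$. Replacing $\xi_N(\boldsymbol\theta_B)$ by a variational energy turns Eq. (15) into an upper bound on $\xi$, to the stated accuracy. The leading correction is positive, so even an exact box energy free of shell effects lies below $\xi$ at large $N$.

In summary, the finite-size energy of the unitary gas is the sum of a phonon series and exponentially decaying shell oscillations. We have determined the series through $N^{-8/3}\ln N$ and the leading oscillations in terms of a single pole of the fermion propagator. Gapped local functionals reproduce the form of the oscillations but none of the series. A lower numerical bound on $\xi$ still requires a new simulation, and Eq. (15) shows how to take its result to the thermodynamic limit without a fitted functional.

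---

[1] M. M. Forbes, S. Gandolfi and A. Gezerlis, Phys. Rev. Lett. **106**, 235303 (2011), arXiv:1011.2197.

[2] J. E. Jones and A. E. Ingham, Proc. R. Soc. A **107**, 636 (1925).

[3] M. M. Forbes, S. Gandolfi and A. Gezerlis, Phys. Rev. A **86**, 053603 (2012), arXiv:1205.4815.

[4] J. Carlson, S. Gandolfi, K. E. Schmidt and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[5] R. He, N. Li, B.-N. Lu and D. Lee, Phys. Rev. A **101**, 063615 (2020).

[6] Y.-Z. Ma *et al.*, arXiv:2602.17611, Sec. S6.

[7] M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012).

[8] Y. Goto, arXiv:2612.22150.

[9] S. Favrod, D. Orlando and S. Reffert, arXiv:1809.06371.

[10] S. Hellerman, D. Orlando, V. Pellizzani, S. Reffert and I. Swanson, arXiv:2111.12094.

[11] A. Edery, J. Stat. Mech. P06007 (2006).

[12] M. Holzmann *et al.*, arXiv:1603.03957.

[13] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

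[14] M. Lüscher, Commun. Math. Phys. **104**, 177 (1986).

[15] S. T. Beliaev, Sov. Phys. JETP **7**, 299 (1958), for the dilute Bose gas, $u=1/2$. The general-$u$ form is the standard result of quantum hydrodynamics.

[16] H. Kurkjian, Y. Castin and A. Sinatra, Phys. Rev. A **93**, 013623 (2016); H. Biss *et al.*, Phys. Rev. Lett. **128**, 100401 (2022).

[17] A. Baldereschi, Phys. Rev. B **7**, 5212 (1973); C. Lin, F.-H. Zong and D. M. Ceperley, arXiv:cond-mat/0101339; G. Palkanoglou and A. Gezerlis, arXiv:2012.04663.
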